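\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dw}{\dot{w}}
\newcommand{\piG}{\pi_{\scriptscriptstyle G}}
\newcommand{\piB}{\pi_{\scriptscriptstyle \B}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title[Symplectic leaves in the Grothendieck resolution]
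{Symplectic leaves in the Grothendieck resolution:\\
a short proof of a theorem of Evens and Lu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex semisimple group with opposite Borel subgroups
$B$ and $B_-$, and let $H=B\cap B_-$. Evens and Lu put a Poisson structure $\Pi$
on the Grothendieck resolution of $G$ and showed that its $H$-orbits of
symplectic leaves desingularize the intersections of Steinberg fibers with the
Bruhat cells $BwB_-$. We give a short and elementary proof. A Kazhdan--Lusztig
decomposition for the conjugation action yields all the algebraic geometry, and
a one-line formula for $\Pi$ yields the leaves. We also recover the
$H$-orbits of leaves in $G$ and the birational Poisson parametrizations by
double Bruhat cells.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Let $G$ be a connected complex semisimple group, $B$ and $B_-$ opposite Borel
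subgroups with unipotent radicals $U$ and $U_-$, and $W$ the Weyl group of the
torus $H=B\cap B_-$. These choices determine two classical Poisson structures on
$G$. One is the standard multiplicative structure $\piG$. The other is the
structure $\pi$ of Semenov-Tian-Shansky \cite{STS}, which is a model for the
dual Poisson Lie group. Both are written out in \S\ref{subsec-pi}.

The Grothendieck resolution of $G$ is the map
\[
\mu:\; X=G\times_B B\lra G:\quad [g,b]\longmapsto gbg^{-1},
\]
where $[gb_1,b_1^{-1}bb_1]=[g,b]$ for $b_1\in B$. It intertwines the action
$g_1\cdot[g,b]=[g_1g,b]$ with conjugation. For $t\in H$, let $F_t$ be the
Steinberg fiber of $t$, the set on which all regular class functions take the
same values as at $t$. For $w\in W$, put $H_w=\{h\,w(h):h\in H\}$ and
\[
X_t=G\times_B tU,\qquad X_{t,w}=X_t\cap\mu^{-1}(BwB_-),\qquad
F_{t,w}=F_t\cap BwB_-.
\]
Our aim is a simple proof of the main theorem of Evens and Lu
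\cite[Propositions 3.12 and 4.5, Theorem 4.8, Corollary 4.11]{EL}.

\begin{theorem}\label{th-main}
1) There is exactly one bivector field $\Pi$ on $X$ with $\mu_*\Pi=\pi$. It is
Poisson and $H$-invariant, and the action of $(G,\piG)$ on $(X,\Pi)$ is Poisson.

2) Every $X_{t,w}$ is nonempty, smooth and irreducible, of dimension
$\dim G-\dim H-l(w)$.

3) The $H$-orbits of symplectic leaves of $\Pi$ are exactly the $X_{t,w}$. The
leaves in $X_{t,w}$ have dimension $\dim G-\dim H-l(w)-\dim(H/H_w)$.

4) If $G$ is simply connected, then $F_{t,w}$ is irreducible and normal, and
$\mu:(X_{t,w},\Pi)\to(F_{t,w},\pi)$ is an $H$-equivariant Poisson
desingularization.
\end{theorem}

Here a \emph{desingularization} is a proper morphism from a smooth irreducible
variety which is an isomorphism over the smooth locus of the target. The
remaining words in 4) mean that $\mu$ is Poisson and $H$-equivariant, that $\Pi$
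has constant rank on $X_{t,w}$, and that $H$ permutes the leaves in $X_{t,w}$
transitively.

In \cite{EL}, $\Pi$ is obtained by coisotropic reduction from a Poisson
structure on $G\times G$, whose leaves are determined first. Part 2) rests there
on Richardson's theorem on intersections of double cosets \cite{Ri}, a theorem
of Ellers and Gordeev \cite{EG}, the Springer resolution, a dimension count and
a passage to the universal cover. Normality of $F_{t,w}$ is deduced from the
Cohen--Macaulay property of Schubert varieties and Serre's criterion.

We replace these steps by two observations. The first, in
\S\ref{sec-Bruhat}, is that $X_{t,w}$ times an affine space is an \emph{open}
subset of $X_t$, and likewise for $F_{t,w}$ and $F_t$, compatibly with $\mu$.
Thus $X_{t,w}\to F_{t,w}$ inherits its properties from $X_t\to F_t$. This is a
version for the conjugation action of a lemma of Kazhdan and Lusztig
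\cite[Lemma A.4]{KL}, and we use it much as Knutson, Woo and Yong \cite{KWY} use
that lemma for Richardson varieties. The second, in \S\ref{sec-Pi}, is the
formula \eqref{eq-P} for $\Pi$. The tangent spaces to the leaves can be read off
from it, and the Jacobi identity follows from that for $\pi$ by continuity.

Parts 1)--3) then need only the Bruhat decomposition and the Jacobi identity for
$\pi$, whose standard proof is recalled in the Appendix. Part 4) needs in
addition the classical theorem that $X_t$ desingularizes the normal variety
$F_t$, which \cite{EL} also uses. The same argument gives the $H$-orbits of
leaves of $\pi$ (Corollary \ref{co-C}). In \S\ref{sec-birational} we derive the
other principal result of \cite{EL}, the parametrization of $X_{t,w}$ by double
Bruhat cells.

There are other approaches to the Poisson geometry of $X$. Laurent-Gengoux
\cite{LG} recovers $\Pi$ from Poisson groupoids. Lu and Yakimov \cite{LY} and Lu
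and Mouquin \cite{LM} develop general theories of leaves and their torus orbits
for Poisson structures defined by $r$-matrices. Boalch \cite{Bo} and
B\u{a}libanu \cite{Ba} construct quasi-Hamiltonian and quasi-Poisson structures
on $X_t$ and $X$ by reduction. We do not use these constructions, but two ideas
come from the quasi-Poisson theory \cite{AK,AKM,ABM}. Formula \eqref{eq-P} was
suggested by its moment map condition, and it is familiar there that twisting an
invariant bivector by an $r$-matrix gives a Poisson structure whose leaves lie
over dressing orbits. The final step, that $H$-orbits of leaves are open in the
connected set $X_{t,w}$, is as in \cite{EL}.

\subsection{Notation}\label{subsec-notation}
The Lie algebras of $G,B,B_-,U,U_-,H$ are $\g,\bb,\bb_-,\n,\n_-,\h$. We identify
$\g$ with its dual by a fixed nonzero multiple $\la\,,\ra$ of the Killing form.
For $w\in W$, $l(w)$ is its length and $\dw\in G$ is a representative.
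Subvarieties carry their reduced structure.

Superscripts $R$ and $L$ denote right and left invariant fields, and we write
$za=z^R(a)$ and $az=z^L(a)$ for $z\in\g$, $a\in G$. We regard $u\in\g$ as the
covector $za\mapsto\la u,z\ra$ at $a$, and we always put
\[
v=\Ad_a^{-1}u .
\]
Thus $ua=av$, and the value of $u$ on $az$ is $\la v,z\ra$. We set
$z\wedge z'=z\otimes z'-z'\otimes z$. For a bivector $\theta$, the map
$\tilde\theta$ is contraction in the first argument.

\section{The Poisson structure $\pi$ and Bruhat cells}\label{sec-pi}

\subsection{A formula for $\pi$}\label{subsec-pi}
For each positive root $\alpha$, choose root vectors with
$\la E_\alpha,E_{-\alpha}\ra=1$, and choose a basis $\{e_i\}$ of $\h$ with
$2\la e_i,e_j\ra=\delta_{ij}$. Let
$\Lambda_0=\hf\sum_\alpha E_\alpha\wedge E_{-\alpha}$. The two Poisson
structures are
\begin{equation}\label{eq-pi}
\piG=\Lambda_0^R-\Lambda_0^L,\qquad
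\pi=\Lambda_0^R+\Lambda_0^L+\sum_i e_i^L\wedge e_i^R
+\sum_\alpha E_{-\alpha}^L\wedge E_\alpha^R .
\end{equation}
Clearly $\piG$ vanishes on $H$, and $\pi$ is invariant under conjugation by $H$.

Let $A:\g\to\g$ be the operator with eigenvalues $1,\hf,0$ on $\n,\h,\n_-$. Then
\[
\la Az,z\ra=\hf\la z,z\ra\qquad\text{and}\qquad\tilde\Lambda_0=\hf-A .
\]
For $a\in G$ and $\xi\in\g$, put
\[
\delta_a(\xi)=(A\xi)a+a(\xi-A\xi),\qquad \D_a=\delta_a(\g)\subset T_aG .
\]
Contracting the first two terms of $\pi$ with $u$ gives
$(\hf u-Au)a+a(\hf v-Av)$, and the two sums give $(Av)a-a(u-Au)$. Since $ua=av$,
these add up to
\begin{equation}\label{eq-pi-tilde}
\tilde\pi_a(u)=\delta_a(v-u).
\end{equation}
The following identity will do all the linear algebra. Its case $y=0$ is the
familiar fact that the Hamiltonian vector fields of $\pi$ are at once dressing
fields and conjugation fields.

\begin{lemma}\label{le-key}
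Let $a\in G$ and $u,y,\xi\in\g$, and put $z=A\xi+u$. Then
\[
za-az-ay=\delta_a(\xi)\quad\Longleftrightarrow\quad \xi=v-u-y .
\]
\end{lemma}

\begin{proof}
We have $za-az-ay-\delta_a(\xi)=ua-a(u+y+\xi)=a(v-u-y-\xi)$.
\end{proof}

\subsection{The spaces $\D_a$ on a Bruhat cell}
For $w\in W$, let $U^w=U\cap\dw U\dw^{-1}$. By the Bruhat decomposition,
$(n,h,n_-)\mapsto nh\dw n_-$ is an isomorphism from $U^w\times H\times U_-$ to
$BwB_-$, and the set $Uh\dw U_-$ equals $U^wh\dw U_-$. So there is a submersion
\[
c_w:\;BwB_-\lra H/H_w:\quad nh\dw n_-\longmapsto hH_w,\qquad n\in U,\ n_-\in U_-.
\]

\begin{lemma}\label{le-c}
For $a\in BwB_-$ and $h\in H$, the kernel of the differential of $c_w$ at $a$ is
$\D_a$, and $c_w(hah^{-1})=h^2c_w(a)$.
\end{lemma}

\begin{proof}
The fibers $UhH_w\dw U_-$ of $c_w$ are orbits of the group
\[
G^*=\{(nk,\,k^{-1}n_-):n\in U,\ k\in H,\ n_-\in U_-\},
\]
acting by $(b,b_-)\cdot a=bab_-^{-1}$. Its Lie algebra is
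$\{(A\xi,A\xi-\xi):\xi\in\g\}$, so the orbit through $a$ has tangent space
$\D_a$. Conjugation by $h$ multiplies $c_w$ by $h\,w(h)^{-1}$, which is $h^2$
modulo $H_w$.
\end{proof}

\section{Preimages of Bruhat cells}\label{sec-Bruhat}

\subsection{A product decomposition}
For $w\in W$, let
\[
N_w=U_-\cap\dw U\dw^{-1},\qquad \Omega_w=\dw UB_- .
\]
As a variety, $N_w$ is an affine space of dimension $l(w)$. The set $\Omega_w$
is a translate of the big cell, so it is open in $G$.

\begin{proposition}\label{pr-product}
Let $Y$ be a $G$-variety and $f:Y\to G$ a morphism which is equivariant for
conjugation on $G$. Put $Y_w=f^{-1}(BwB_-)$. Then
\[
N_w\times Y_w\lra f^{-1}(\Omega_w):\quad (n,x)\longmapsto n\cdot x
\]
is an isomorphism of varieties.
\end{proposition}

\begin{proof}
Multiplication gives isomorphisms $N_w\times U^w\to\dw U\dw^{-1}$ and
$\dw U\times B_-\to\Omega_w$, and $BwB_-=U^w\dw B_-$. Hence $(n,a)\mapsto na$ is
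an isomorphism $N_w\times BwB_-\to\Omega_w$. Because $N_w\subset B_-$, the map
$(n,a)\mapsto(n,an^{-1})$ is an automorphism of $N_w\times BwB_-$. The composite
\[
N_w\times BwB_-\lra\Omega_w:\quad (n,a)\longmapsto nan^{-1}
\]
is therefore an isomorphism. Let $\kappa:\Omega_w\to N_w$ be the first component
of its inverse. Then $x\mapsto(\kappa(f(x)),\,\kappa(f(x))^{-1}\cdot x)$ is
inverse to the map in the statement.
\end{proof}

\begin{corollary}\label{co-product}
Suppose that $Y$ is smooth and irreducible and that $f(Y)$ meets $\Omega_w$.
Then $Y_w$ is nonempty, smooth and irreducible, of codimension $l(w)$ in $Y$,
and for $x\in Y_w$,
\[
T_xY_w=\{\tau\in T_xY:\ f_*\tau\in T_{f(x)}(BwB_-)\}.
\]
\end{corollary}

\begin{proof}
The product $N_w\times Y_w$ is a nonempty open subset of $Y$, and on it $f$ is
the map $\mathrm{id}\times f:N_w\times Y_w\to N_w\times BwB_-$.
\end{proof}

\subsection{The varieties $X_{t,w}$}

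\begin{theorem}\label{th-Xtw}
Every $X_{t,w}$ is nonempty, smooth and irreducible, of dimension
$\dim G-\dim H-l(w)$.
\end{theorem}

\begin{proof}
The variety $X_t$ is a bundle over $G/B$ with fiber $tU$, so it is smooth and
irreducible of dimension $\dim G-\dim H$. The nonempty open subsets
$tUB_-=UB_-$ and $\Omega_w$ of $G$ intersect. As $\Omega_wB_-=\Omega_w$, it
follows that $tU\subset\mu(X_t)$ meets $\Omega_w$. Now apply Corollary
\ref{co-product} with $Y=X_t$ and $f=\mu$.
\end{proof}

\subsection{The varieties $F_{t,w}$}
In this subsection $G$ is simply connected. We quote the following results of
Steinberg, Springer and Grothendieck; see \cite[6.11 and 8.1]{St1},
\cite[4.24]{Hu}, \cite[4.4]{Sl} and \cite[Corollary 6.4]{St2}.

\begin{proposition}\label{pr-classical}
The Steinberg fiber $F_t$ is irreducible and normal, its smooth locus is the
unique regular conjugacy class $R_t$ that it contains, and $\mu:X_t\to F_t$ is a
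desingularization.
\end{proposition}

\begin{corollary}\label{co-desing}
The variety $F_{t,w}$ is irreducible and normal, with smooth locus
$R_t\cap BwB_-$, and $\mu:X_{t,w}\to F_{t,w}$ is a desingularization.
\end{corollary}

\begin{proof}
Apply Proposition \ref{pr-product} to $X_t$, $F_t$ and $R_t$. It identifies
\[
\mathrm{id}\times\mu:\;N_w\times X_{t,w}\lra N_w\times F_{t,w}
\]
with the restriction of $X_t\to F_t$ over the nonempty open set
$F_t\cap\Omega_w$, and it identifies $N_w\times(R_t\cap BwB_-)$ with
$R_t\cap\Omega_w$. Each property in Proposition \ref{pr-classical} is kept on
restricting over a nonempty open set, and on removing the factor $N_w$.
\end{proof}

\section{The Poisson structure $\Pi$ and its leaves}\label{sec-Pi}

\subsection{A formula for $\Pi$}
Let $\B=G/B$, and embed $X$ in $\B\times G$ by $[g,b]\mapsto(gB,gbg^{-1})$. Then
$\mu$ is the second projection; let $q$ be the first. An element $z\in\g$
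generates a vector field $z_\B$ on $\B$, and on $\B\times G$ it generates
\[
\sigma(z)=(z_\B(p),\;za-az)\qquad\text{at }(p,a).
\]
For $p=gB$, let $\n_p=\Ad_g\n$. It is the orthogonal of the stabilizer
$\Ad_g\bb$, so we may regard $y\in\n_p$ as the covector
$z_\B(p)\mapsto\la y,z\ra$. Covectors at $(p,a)$ are then pairs
$(y,u)\in\n_p\oplus\g$. If $x=(p,a)$ lies in $X_t$, then
\begin{equation}\label{eq-TXt}
T_xX_t=\{\sigma(z)-(0,ay):\ z\in\g,\ y\in\n_p\}.
\end{equation}

Define an algebraic bundle map $P:T^*(\B\times G)\to T(\B\times G)$ by
\begin{equation}\label{eq-P}
P(y,u)=\sigma(A\xi+u)-(0,ay),\qquad\text{where }\ \xi=v-u-y .
\end{equation}
The value of the covector $(y,u)$ on $\sigma(z)$ is $-\la\xi,z\ra$, and its
value on $(0,ay)$ is $\la v,y\ra$. Write $|z|^2=\la z,z\ra$. Since $\xi+u=v-y$
and $|u|^2=|v|^2$, the value of $(y,u)$ on $P(y,u)$ is
\[
-\hf|\xi|^2-\la\xi,u\ra-\la v,y\ra
=-\hf|v-y|^2+\hf|v|^2-\la v,y\ra=-\hf|y|^2=0 .
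\]
So $P$ is skew-symmetric. By \eqref{eq-TXt}, its image at $x\in X_t$ lies in
$T_xX_t$, so it is given there by an element of $\wedge^2T_xX_t$. Thus $P$
defines a bivector field $\Pi$ on $X$, tangent to every $X_t$, with
$\im\tilde\Pi_x=\im P_x$. By Lemma \ref{le-key},
\begin{equation}\label{eq-muP}
\mu_*P(y,u)=\delta_a(\xi).
\end{equation}

\begin{proposition}\label{pr-Pi}
1) $\Pi$ is the only bivector field on $X$ with $\mu_*\Pi=\pi$, and it is
Poisson.

2) The action of $(G,\piG)$ on $(X,\Pi)$ is Poisson, and $\Pi$ is $H$-invariant.

3) $q_*\Pi$ is the bivector field $\piB=(\Lambda_0)_\B$ on $\B$.
\end{proposition}

\begin{proof}
1) For $y=0$, \eqref{eq-muP} and \eqref{eq-pi-tilde} give $\mu_*\Pi=\pi$. If no
root takes the value $1$ at $t\in H$, the image of $\mu_*$ at $[1,t]$ is
$(\bb+(1-\Ad_t)\g)t=T_tG$. Since $X$ is irreducible and $\dim X=\dim G$, the map
$\mu$ is a local isomorphism on a dense open set. On that set $\Pi$ is
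determined by $\pi$ and satisfies the Jacobi identity. Both statements extend to
$X$ by continuity.

2) Contracting $\sigma(\Lambda_0)$ with $(y,u)$ gives
$\sigma(\tilde\Lambda_0(-\xi))=\sigma(A\xi-\hf\xi)$. So $\Pi-\sigma(\Lambda_0)$
is given by $(y,u)\mapsto\sigma(u+\hf\xi)-(0,ay)$. This does not involve $A$,
and it is visibly $G$-invariant. Hence the action map sends the value of
$(\Lambda_0^R-\Lambda_0^L)\oplus\Pi$ at $(g,x)$ to
\[
\sigma(\Lambda_0)(g\cdot x)+g_*\big((\Pi-\sigma(\Lambda_0))(x)\big)=\Pi(g\cdot x).
\]
Since $\piG$ vanishes on $H$, it follows that $\Pi$ is $H$-invariant.

3) As $y_\B(p)=0$ for $y\in\n_p$, we have
$q_*P(y,0)=(-Ay)_\B=(\tilde\Lambda_0y)_\B$ at $p$.
\end{proof}

\begin{remark}
In \cite{EL}, the structures on $X$ and on $G$ are defined as images of one
bivector field on $G\times G$, under maps which commute with $\mu$. So they are
$\mu$-related by definition, and by 1) the structure on $X$ defined there is our
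$\Pi$.
\end{remark}

\subsection{Tangent spaces to the leaves}

\begin{proposition}\label{pr-image}
1) For $x\in X_t$ and $a=\mu(x)$,
\[
\im\tilde\Pi_x=\{\tau\in T_xX_t:\ \mu_*\tau\in\D_a\}.
\]

2) For $a$ in a conjugacy class $C$, one has $\im\tilde\pi_a=T_aC\cap\D_a$.
\end{proposition}

\begin{proof}
In 1), the left side is contained in the right by \eqref{eq-TXt} and
\eqref{eq-muP}. Conversely, let $\tau=\sigma(z)-(0,ay)$ with $y\in\n_p$, and
suppose that $\mu_*\tau=za-az-ay$ equals $\delta_a(\xi)$ for some $\xi\in\g$.
Put $u=z-A\xi$. Lemma \ref{le-key} gives $\xi=v-u-y$, which says that
$\tau=P(y,u)$. Part 2) follows in the same way from \eqref{eq-pi-tilde} and
Lemma \ref{le-key} with $y=0$, because $T_aC=\{za-az:z\in\g\}$.
\end{proof}

\subsection{$H$-orbits of leaves}

\begin{theorem}\label{th-leaves}
The symplectic leaves of $\Pi$ are the connected components of the fibers of the
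maps
\[
c_w\mu:\;X_{t,w}\lra H/H_w,\qquad t\in H,\ w\in W,
\]
and these maps are surjective submersions. Each $X_{t,w}$ is a single $H$-orbit
of leaves, and its leaves have dimension $\dim X_{t,w}-\dim(H/H_w)$.
\end{theorem}

\begin{proof}
The set $X_{t,w}$ is $H$-stable, and $c_w\mu(h\cdot x)=h^2c_w\mu(x)$ by Lemma
\ref{le-c}. So $c_w\mu$ is a surjective submersion, and it is already one on
each $H$-orbit. By Corollary \ref{co-product} and Lemma \ref{le-c}, the kernel
of its differential at $x$ is $\{\tau\in T_xX_t:\mu_*\tau\in\D_{\mu(x)}\}$. This
is $\im\tilde\Pi_x$, by Proposition \ref{pr-image}. As $t$ and $w$ vary, the
components of the fibers partition $X$, so they are the symplectic leaves (Lemma
\ref{le-leaves}). This also gives their dimension.

Let $\Sigma$ be a leaf in $X_{t,w}$. We have just seen that
$T_xX_{t,w}=T_x\Sigma+T_x(H\cdot x)$ for $x\in\Sigma$, so $H\cdot\Sigma$ is open
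in $X_{t,w}$ for the classical topology. Since $H$ permutes the leaves, two such
open sets are equal or disjoint. By Theorem \ref{th-Xtw}, $X_{t,w}$ is
connected. Hence $H\cdot\Sigma=X_{t,w}$.
\end{proof}

\begin{corollary}\label{co-C}
The $H$-orbits of symplectic leaves of $\pi$ are the nonempty intersections
$C\cap BwB_-$, where $C$ is a conjugacy class. Each is smooth and irreducible of
dimension $\dim C-l(w)$, and its leaves have dimension
$\dim C-l(w)-\dim(H/H_w)$.
\end{corollary}

\begin{proof}
Apply Corollary \ref{co-product} to the inclusion $C\to G$. Then repeat the
preceding proof with $C$ in place of $X_t$, using 2) of Proposition
\ref{pr-image}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Parts 1), 2) and 3) are Proposition \ref{pr-Pi}, Theorem \ref{th-Xtw} and
Theorem \ref{th-leaves}. By 3) and Corollary \ref{co-C}, both $X_{t,w}$ and
$F_{t,w}$ are unions of leaves. So they are Poisson subvarieties, and the
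Poisson map $\mu$ restricts to a Poisson map between them. Part 4) now follows
from 3) and Corollary \ref{co-desing}.
\end{proof}

\section{Parametrization by double Bruhat cells}\label{sec-birational}

Let $w_0$ be the longest element of $W$. For $w\in W$, put
\[
U(w)=U\cap B_-wB_-,\qquad G^{1,w}=B\cap B_-wB_-=U(w)H .
\]
It is classical that the double Bruhat cell $G^{1,w}$ is a nonempty Poisson
submanifold of $(G,\piG)$ \cite{FZ,HKKR}. The action
$(g_1,g_2)\cdot(h_1,h_2)=(g_1h_1,\,h_1^{-1}g_2h_2)$ of $H\times H$ on
$G^{1,w^{-1}w_0}\times G^{1,w_0}$ preserves $\piG\oplus\piG$. Let $Z_w$ be the
quotient Poisson variety. Then $U(w^{-1}w_0)\times U(w_0)$ maps isomorphically
onto $Z_w$.

For $g\in B_-U$, let $g_+\in U$ be defined by $g\in B_-g_+$. Fix $t\in H$, and
consider the open subset
\[
X_t^0=\{[n_1\dw_0,\,tn_2]:\ n_1\in U,\ n_2\in U(w_0)\}\cong U\times U(w_0)
\]
of $X_t$. Since $B_-w_0B_-\dw_0=B_-U$, we can define
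\[
J:\;G^{1,w_0}\lra X_t:\quad g\longmapsto[g\dw_0,\ t(g\dw_0)_+].
\]
For $h\in H$ one has $J(gh)=J(g)$ and $J(hg)=h\cdot J(g)$. So
$(g_1,g_2)\mapsto g_1\cdot J(g_2)$ descends to a map $\rho:Z_w\to X_t$. The next
statement is \cite[Theorem 5.10]{EL}. The Poisson half of its proof follows the
argument given there.

\begin{theorem}\label{th-rho}
The map $\rho$ is a biregular Poisson isomorphism from $Z_w$ onto the dense open
subset $X_{t,w}\cap X_t^0$ of $X_{t,w}$. This subset consists of the points
\[
[n\,(m'\dw_0^{-1})_+\dw_0,\ tm'],\qquad n\in U(w^{-1}w_0),\ m'\in U(w_0).
\]
\end{theorem}

\begin{proof}
For $m,m'\in U$, consider the relation $m\dw_0\in B_-m'$. It can be solved for
$m'$ exactly when $m\in U(w_0)$, and then $m'=(m\dw_0)_+$. It can be solved for
$m$ exactly when $m'\in U(w_0)$, and then $m=(m'\dw_0^{-1})_+$. So $m\mapsto m'$
is an automorphism of the variety $U(w_0)$, and
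\[
U\times U(w_0)\lra X_t^0:\quad (n,m)\longmapsto n\cdot J(m)=[nm\dw_0,\ tm']
\]
is an isomorphism. Writing $m\dw_0=b_-m'$, we find
\[
\mu(n\cdot J(m))=nm\dw_0\,t\,b_-^{-1}n^{-1}\in B\dw_0n^{-1}.
\]
This lies in $BwB_-$ if and only if $n^{-1}\in B_-w_0wB_-$, that is,
$n\in U(w^{-1}w_0)$. It remains only to show that $\rho$ is Poisson.

By the case $w=w_0$, the image $S$ of $J$ is open in the Poisson submanifold
$X_{t,w_0}$, and $q:J(m)\mapsto m\dw_0B$ embeds $S$ as an open subset of $\B$.
By Proposition \ref{pr-Pi}, this embedding takes $\Pi$ to $\piB$. Now $qJ$ is
the restriction of the map $G\to\B$, $g\mapsto g\dw_0B$. That map takes
$\Lambda_0^R$ to $\piB$, and it takes $\Lambda_0^L$ to $0$ because every
$E_{-\alpha}$ lies in the stabilizer $\bb_-$ of $\dw_0B$. Hence $J$ is Poisson.
The action of $(G,\piG)$ on $X$ is Poisson, so $\rho$ is Poisson too.
\end{proof}

Combining this with Corollary \ref{co-desing}, we obtain

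\begin{corollary}\label{co-birational}
If $G$ is simply connected, then $\mu\rho:Z_w\to(F_{t,w},\pi)$ is a birational
Poisson morphism.
\end{corollary}

\begin{remark}
Corollary \ref{co-birational} is the statement announced in the abstract of
\cite{EL}. In \cite[Corollary 5.11]{EL} the map $\mu\rho$ is said to be
biregular onto an open set, but it need not be injective. Take $G=SL(3,\mathbb
C)$ with $B$ upper triangular, $t=1$ and any $w$. The matrix $m'=I+E_{13}$ lies
in $U(w_0)$, since its two upper right corner minors are $1$ and $-1$. By
Theorem \ref{th-rho}, the image of $\rho$ contains a point $x=[g,m']$. Now $m'$
is the identity on the span of the first two basis vectors, so it fixes a
projective line of flags through the standard one. Hence $x$ lies on a curve in
$X_{1,w}$ which $\mu$ contracts, and the image of $\rho$ contains a nonempty
open part of this curve.
\end{remark}

\section{Appendix}\label{sec-appendix}

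We recall the proofs of two standard facts used above.

\subsection{The Jacobi identity for $\pi$}
Give $\dd=\g\oplus\g$ the invariant form
$\la z_1,z_1'\ra-\la z_2,z_2'\ra$. It is the direct sum of two isotropic
subalgebras, the diagonal and the Lie algebra of $G^*$. These have the dual
bases
\begin{align*}
\{x_j\}&=\{(e_i,e_i),\ (E_\alpha,E_\alpha),\ (E_{-\alpha},E_{-\alpha})\},\\
\{\xi_j\}&=\{(e_i,-e_i),\ (0,-E_{-\alpha}),\ (E_\alpha,0)\}.
\end{align*}
Let $\Lambda=\hf\sum_j\xi_j\wedge x_j$. By the Yang--Baxter equation in the
Drinfeld double, the Schouten bracket $[\Lambda,\Lambda]$ is a multiple of the
$3$-form $\la d_1,[d_2,d_3]\ra$ on $\dd$; see for instance \cite[\S2.1]{LY}. The
action $\lambda(z_1,z_2)=z_1^R-z_2^L$ of $\dd$ on $G$ takes $\Lambda$ to the
bivector field $\pi$ of \eqref{eq-pi}. It pulls the covector $u$ at $a$ back to
$(u,\Ad_a^{-1}u)\in\dd$. These pairs form an isotropic subalgebra, on which the
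$3$-form vanishes. Hence $[\pi,\pi]=\pm\lambda([\Lambda,\Lambda])=0$.

\subsection{Recognizing symplectic leaves}

\begin{lemma}\label{le-leaves}
Suppose that a Poisson manifold $(M,\theta)$ is partitioned into connected
submanifolds $S$ such that $T_xS=\im\tilde\theta_x$ for all $x\in S$. Then these
submanifolds are the symplectic leaves.
\end{lemma}

\begin{proof}
Hamiltonian vector fields are tangent to $S$ and span its tangent spaces, so $S$
is an open subset of a leaf. Each leaf is thus a disjoint union of such open
subsets. Being connected, it is one of them.
\end{proof}

\end{document}
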